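\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Ei}{\boldsymbol{E}^{\mathsf{i}}}
\newcommand{\V}{\boldsymbol{V}}
\newcommand{\nk}{\mathfrak{n}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Free}{Free}

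\title{A short proof of the necklace formula\\ for dendroidal rigidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bonventre and Pereira's description, by dendroidal
necklaces, of the simplicial operad $W_!X$ associated to an arbitrary
dendroidal set $X$. We first show, by writing down an inverse map, that $W_!X$
is a free operad in each simplicial degree. The necklace formula and the
uniqueness of its normal forms are then both read off from the description of
a free operad by labeled trees.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Dendroidal sets}, the presheaves on the category $\Omega$ of trees, were
introduced by Moerdijk and Weiss \cite{MW07} to model operads whose composition
is only defined up to coherent homotopy. They are related to simplicial operads
by an adjunction
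\[
  W_! \colon \dSet \rightleftarrows \sOp \colon hcN,
\]
which Cisinski and Moerdijk \cite{CM13} proved to be a Quillen equivalence. The
left adjoint, called \emph{rigidification}, sends a tree $T$ to its
Boardman--Vogt resolution $W(T)$, whose spaces of operations are cubes. Its
value on a general dendroidal set is
\begin{equation}\label{eq:colim}
  W_!X = \colim_{\Omega[T]\to X} W(T).
\end{equation}
This colimit of operads provides generators and relations for $W_!X$, but it
does not tell us how to decide when two composites of generators are equal.

For simplicial sets, Dugger and Spivak \cite{DS11} solved this problem using
\emph{necklaces}, which are strings of simplices joined end to end (see
\cite{Mer24} for an extension to other nerves of enriched categories). Bonventre
and Pereira \cite{BP20} found the operadic version. A \emph{dendroidal necklace}
$\nk=(J\subseteq T)$ is a tree $T$ with a set $J$ of edges, the \emph{joints},
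that includes the root and the leaves. Cutting $T$ at the joints breaks it into
subtrees $T_b$, the \emph{beads}, and the representables $\Omega[T_b]$ glue
along the joints to a dendroidal set $\Omega[\nk]\subseteq\Omega[T]$. The main
theorem of \cite{BP20}, restated as Theorem~\ref{thm:B} below, describes $W_!X$
in terms of maps $\Omega[\nk]\to X$.

The proof in \cite{BP20} has four stages. It characterizes the maps between
necklaces, in order to build a functor $\nk\mapsto W(\nk)$. It identifies
$W(\nk)$ with a colimit over the beads. It shows that the colimit of the nerves
of the $W(\nk)$, over all necklaces in $X$, satisfies the strict Segal
condition. Finally, it analyzes zigzags of equivalences to obtain unique normal
forms. We replace these stages by one calculation, which involves no necklaces:
\emph{in each simplicial degree, $W_!X$ is a free operad on explicit
generators}. A tree labeled by these generators turns out to be the same thing
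as a necklace in normal form.

For categories, this freeness is known, and is proved by Riehl and Verity
\cite[Prop.~4.4.7]{RV18} and by Lurie \cite[\S 2.4.4]{Ker}. Our generators are
the dendroidal analogue of theirs, and the idea of working one simplicial degree
at a time is taken from them. Decomposing an operation along its edges of length
$1$ goes back to Boardman and Vogt \cite{BV73}. In the operadic case, freeness
could also be extracted from the theorem of \cite{BP20}; our contribution is to
prove it directly and to reverse the deduction. The direct proof uses no
induction over skeleta, and automorphisms of dendrices require no special
treatment. No result of \cite{BP20} is used.

\subsection{Main result}

We write $\E(T)$ for the set of edges of a tree $T$, $\partial T\subseteq\E(T)$
for the set consisting of its root and leaves, and $\eta$ for the tree with no
vertices. An \emph{$n$-flag} in $T$ is a chain of subsets
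\[
  \partial T\subseteq J_0\subseteq J_1\subseteq\dots\subseteq J_n\subseteq\E(T),
\]
or equivalently a chain of inner faces of $T$. The remaining terminology is
recalled in \S\ref{sec:prelim}.

An \emph{$n$-cell} of a dendroidal set $X$ is a triple $(U,J_\bullet,y)$, where
$U\neq\eta$ is a tree with an indexing of its leaves, $J_\bullet$ is an $n$-flag
in $U$ with $J_0=\partial U$ and $J_n=\E(U)$, and $y\in X(U)$ is non-degenerate.
Its input and output colors are the restrictions of $y$ to the leaves and the
root. Two cells are isomorphic if some isomorphism of trees matches their
indexings, flags and dendrices. The isomorphism classes form a collection
$G_n(X)$ with color set $X(\eta)$.

\begin{maintheorem}\label{thm:A}
For every $X\in\dSet$ and $n\geq0$, the operad $W_!(X)_n$ is freely generated by
$G_n(X)$.
\end{maintheorem}

From this we deduce the necklace formula for the nerve $NW_!(X)$. The spaces of
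operations of $W_!X$ are the case where $S$ is a corolla.

\begin{maintheorem}[{\cite[Thm.~B]{BP20}}]\label{thm:B}
Let $X\in\dSet$, $S\in\Omega$ and $n\geq0$. Then $NW_!(X)_n(S)$ is in natural
bijection with the set of equivalence classes of quadruples
$q=(\nk,\phi,x,J_\bullet)$ consisting of
\begin{enumerate}
\item a necklace $\nk=(J\subseteq T)$;
\item a tall map $\phi\colon S\to T$ with $\phi\E(S)\subseteq J$;
\item a map $x\colon\Omega[\nk]\to X$;
\item an $n$-flag $J_\bullet$ in $T$ with $J\subseteq J_0$, so that $\phi$
  factors as a tall map $S\to J_0$ followed by the inner faces
  $J_0\to\dots\to J_n\to T$.
\end{enumerate}
The equivalence relation is generated by the \emph{maps of quadruples}
$q\to q'$. These are the maps $\varphi\colon\Omega[\nk]\to\Omega[\nk']$ which,
when extended to $\varphi\colon T\to T'$ (Lemma~\ref{lem:neck}), satisfy
$\phi'=\varphi\phi$, $x=x'\varphi$ and $J'_k=\varphi J_k$ for all $k$.

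Each class contains a quadruple, unique up to isomorphism, that is both
\emph{flanked} ($J_0=J$ and $J_n=\E(T)$) and \emph{totally non-degenerate}
(the restriction $x_b\in X(T_b)$ of $x$ to each bead is non-degenerate).

Simplicial operators act by reindexing $J_\bullet$. A map $g\colon S'\to S$ acts
by replacing $\phi$ with $\phi g$ and restricting $J$, $x$, $J_\bullet$ to the
subtree $\overline{\phi gS'}$ of $T$.
\end{maintheorem}

We call a quadruple \emph{reduced} if it is flanked and totally non-degenerate.
The proof of Theorem~\ref{thm:B} is organized around two maps,
\begin{equation}\label{eq:strategy}
  \{\text{reduced quadruples}\}/{\cong}
  \;\longrightarrow\;
  \{\text{quadruples}\}/{\sim}
  \;\longrightarrow\;
  NW_!(X)_n(S).
\end{equation}
The first is surjective by an elementary reduction (Lemma~\ref{lem:reduce}). The
composite is bijective by Theorem~\ref{thm:A}. Hence both maps are bijective,
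which gives the formula and the uniqueness of normal forms together.

\section{Preliminaries}\label{sec:prelim}

Operads are colored and symmetric. We index the inputs of an operation by an
arbitrary finite set, with bijections acting by reindexing.

\subsection{Trees and substitution}

We recall the category $\Omega$ of \cite{MW07}. Trees are finite and rooted, and
may have vertices with no inputs. We write $\V(T)$ for the set of vertices,
$\Ei(T)=\E(T)\setminus\partial T$ for the set of inner edges, and $S_v$ for the
corolla at a vertex $v$ of a tree $S$. A \emph{subtree} is either a single edge,
or a non-empty connected set of vertices with all their adjacent edges. It is
determined by its root and its leaves.

The operad $\Omega(T)$ has colors $\E(T)$ and is freely generated by the
vertices of $T$. Its operations are the subtrees of $T$ with indexed leaves, and
composition is grafting. A map of trees $f\colon S\to T$ is a map of operads
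$\Omega(S)\to\Omega(T)$, and is determined by its effect on edges. It sends a
subtree $F$ to a subtree $\overline{fF}$, which contains $f\E(F)$ and satisfies
$\partial(\overline{fF})=f(\partial F)$. The map $f$ is \emph{tall} if
$\overline{fS}=T$, and a \emph{degeneracy} if it is tall and surjective on
edges.

\paragraph{Substitution.}
Suppose given, for each $v\in\V(S)$, a tree $T_v$ whose leaves are indexed by
the inputs of $v$. Grafting the $T_v$ according to $S$ produces a tree $T$ and a
tall map $\phi\colon S\to T$. (If $T_v=\eta$, the two edges at $v$ are
identified.) Every tall map arises in this way, with $T_v=\overline{\phi S_v}$,
because $S$ is the composite of its vertices and $\phi$ preserves composition.
By construction,
\begin{equation}\label{eq:edges}
  \E(T)=\phi\E(S)\amalg\coprod_{v\in\V(S)}\Ei(T_v).
\end{equation}
A family of maps $T_v\to T'_v$ preserving roots and indexed leaves glues to a
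map $T\to T'$ under $S$. This is an isomorphism, or a degeneracy, if every
member of the family is. By \eqref{eq:edges}, $\phi$ is a degeneracy exactly
when each $T_v$ is a corolla or $\eta$. So, up to isomorphism, a degeneracy just
collapses some unary vertices.

\paragraph{Inner faces.}
Let $\partial T\subseteq J\subseteq\E(T)$. Contracting the edges outside $J$
gives a tree with edge set $J$, which we also call $J$, and a tall map $J\to T$,
called an \emph{inner face}.\footnote{In \cite{BP20} trees are planar, and one
uses planar inner faces in order to have exactly one inner face for each subset
$J$. Working with the subsets themselves achieves the same thing.} The subtrees
$T_b\neq\eta$ substituted for the vertices $b\in\V(J)$ are the pieces obtained
by cutting $T$ along $J$. The operad $\Omega(J)$ is the full suboperad of
$\Omega(T)$ on the colors $J$, so a map to $T$ factors through $J$ as soon as
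its edges lie in $J$. In particular, any $f\colon S\to T$ factors as a
degeneracy $S\to f\E(S)$ followed by the inclusions
$f\E(S)\to\overline{fS}\to T$.

\subsection{Dendroidal sets and free operads}

We write $\Omega[T]\in\dSet$ for the presheaf represented by $T$, and call the
elements of $X(T)$ \emph{dendrices}. A dendrex is \emph{non-degenerate} if it is
not of the form $\sigma^*y$ with $\sigma$ a non-invertible degeneracy. The
following Eilenberg--Zilber lemma is standard (see e.g.\
\cite[Prop.~5.62]{Per18}); we include the classical argument.

\begin{lemma}\label{lem:EZ}
Every $x\in X(T)$ can be written as $\sigma^*y$, with $\sigma\colon T\to U$ a
degeneracy and $y$ non-degenerate. If $(\sigma',y')$ is another such pair, then
$\sigma'=\theta\sigma$ and $y=\theta^*y'$ for an isomorphism $\theta$.
\end{lemma}

\begin{proof}
Existence follows by induction on the number of edges. Since $\sigma$ only
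collapses unary vertices, every section $s$ of $\E(T)\to\E(U)$ is a map of
trees. We have $y=(\sigma's)^*y'$, so $\sigma's$ is injective on edges because
$y$ is non-degenerate. Two edges separated by $\sigma$ lie in the image of a
common section, and are therefore separated by $\sigma'$. By symmetry, $\sigma$
and $\sigma'$ collapse the same vertices. Thus $\sigma'=\theta\sigma$ with
$\theta$ invertible, and $y=(\sigma's)^*y'=\theta^*y'$.
\end{proof}

The \emph{nerve} of an operad $\mathcal O$ is
$N\mathcal O(S)=\Op(\Omega(S),\mathcal O)$. A \emph{simplicial operad} is a
simplicial object in $\Op$ with a constant set of colors, and its nerve is taken
in each degree. The functor taking an operad to its set of colors preserves
colimits, as it has a right adjoint (take exactly one operation of each
signature). Hence a degreewise colimit of simplicial operads has constant
colors, and \emph{colimits in $\sOp$ are computed degreewise}.

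A \emph{collection} $G$ has colors, operations and reindexing, like an operad,
but no identities or composition. A \emph{$G$-labeling} of a tree $J$ assigns a
color to each edge, and to each vertex an element of $G$ whose inputs are
indexed by those of the vertex, with matching colors. The operations of the free
operad $\Free(G)$ are the isomorphism classes of $G$-labeled trees with indexed
leaves, composed by grafting. In particular, $\Free$ takes inclusions of
collections to inclusions of operads, and a labeling $\ell$ of $J$ defines a map
$\ell\colon\Omega(J)\to\Free(G)$.

\begin{lemma}\label{lem:nerve}
Consider pairs $(\psi,\ell)$, with $\psi\colon S\to J$ a tall map and $\ell$ a
$G$-labeling of $J$, up to label-preserving isomorphism under $S$. The rule
$(\psi,\ell)\mapsto\ell\psi$ is a bijection from the set of isomorphism classes
to $N\Free(G)(S)$.
\end{lemma}

\begin{proof}
A map $\Omega(S)\to\Free(G)$ consists of a coloring of $S$ and, for each vertex
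$v$, an isomorphism class of labeled trees with leaves indexed by the inputs of
$v$, with matching colors. Substitution identifies such families with
isomorphism classes of pairs.
\end{proof}

\section{Necklaces and reduction}

\begin{definition}[{\cite[\S3]{BP20}}]
A \emph{necklace} $\nk=(J\subseteq T)$ is an inner face $\nk\colon J\to T$. Its
\emph{joints} are the edges in $J$, and its \emph{beads} are the subtrees $T_b$
for $b\in\V(J)$. The subpresheaf $\Omega[\nk]\subseteq\Omega[T]$ is the union of
the representables on the beads and on the joints.
\end{definition}

We need only the following elementary facts.

\begin{lemma}\label{lem:neck}
Let $\nk=(J\subseteq T)$ be a necklace.
\begin{enumerate}
\item If a subtree $F\subseteq T$ has no inner edge in $J$, then
  $\Omega[F]\subseteq\Omega[\nk]$.
\item A map $\Omega[\nk]\to X$ amounts to a coloring $J\to X(\eta)$ together
  with dendrices $x_b\in X(T_b)$ that agree with it on $\partial T_b$.
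\item Every map $\Omega[\nk]\to\Omega[\nk']$ extends uniquely to a map of trees
  $T\to T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every edge is a joint or lies in a bead. If $F$ has vertices, they are
connected by edges outside $J$, and so lie in one bead.

(ii) Two distinct beads share at most one edge, a joint $e$ which is a leaf of
one of them. In that bead the only operation with output $e$ is the identity, so
a map that factors through both beads factors through $e$. Thus the subpresheaves
whose union is $\Omega[\nk]$ meet only in joints.

(iii) By (i), $\Omega[\nk]$ contains all edges and corollas of $T$. The given map
therefore defines a function $\E(T)\to\E(T')$ that takes vertices to operations,
that is, a map of trees. This extends the given map, and is the only one to do
so, because maps to $T'$ are determined by their effect on edges.
\end{proof}

\begin{lemma}\label{lem:reduce}
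Every quadruple is equivalent to a reduced one.
\end{lemma}

\begin{proof}
We use the two moves of \cite[\S4]{DS11} and \cite[\S4]{BP20}. Let
$q=(\nk,\phi,x,J_\bullet)$. The inner face $j\colon J_n\to T$ sends each bead of
the necklace $(J_0\subseteq J_n)$ into a piece of $T$ cut along $J_0$. Such a
piece has no inner edge in $J$. By Lemma~\ref{lem:neck}(i), $j$ is then a map to
$q$ from the flanked quadruple $\bigl((J_0\subseteq J_n),\phi,xj,J_\bullet\bigr)$.

So assume that $q$ is flanked. Write $x_b=\sigma_b^*y_b$, with
$\sigma_b\colon T_b\to U_b$ a degeneracy and $y_b$ non-degenerate. Substitute
the $U_b$ for the vertices of $J$ to obtain a tree $T'$, and glue the $\sigma_b$
to a degeneracy $\sigma\colon T\to T'$. The beads of
$\nk'=(\sigma J\subseteq T')$ are the $U_b$ other than $\eta$, so $\sigma$
restricts to a map $\Omega[\nk]\to\Omega[\nk']$. Joints are identified by
$\sigma$ only across beads with $U_b=\eta$, and all edges of such a bead have
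the color $y_b$. By Lemma~\ref{lem:neck}(ii), the $y_b$ therefore glue to a map
$x'\colon\Omega[\nk']\to X$ with $x=x'\sigma$. Now $\sigma$ is a map from $q$ to
$(\nk',\sigma\phi,x',\sigma J_\bullet)$, which is reduced.
\end{proof}

\section{The functor $W_!$}

We start from the usual definition of $W(T)$, cf.\ \cite{MW07} and
\cite[\S4]{CM13}. Its colors are the edges of $T$, and each subtree $F$
contributes a cube $\Delta[1]^{\Ei(F)}$ of operations from its leaves to its
root. The coordinates are thought of as lengths of inner edges. Composition
gives length $1$ to newly formed inner edges. A map of trees $f$ gives each
inner edge of $\overline{fF}$ the maximum of the lengths of its preimages in
$F$, or length $0$ if there are none.

Record a vertex of the cube by the set consisting of $\partial F$ and the edges
of length $1$. The $n$-simplices of the cube then become the $n$-flags in $F$,
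and the definition reads as follows.
\begin{itemize}
\item An operation of $W(T)_n$ is a pair $(F,J_\bullet)$, with $F\subseteq T$ a
  subtree with indexed leaves and $J_\bullet$ an $n$-flag in $F$.
\item Composition grafts the subtrees and takes the union of the flags.
\item A map $f\colon T\to T'$ acts by
  $f_*(F,J_\bullet)=(\overline{fF},fJ_\bullet)$.
\item Simplicial operators reindex the flag.
\end{itemize}
For a subtree $F$, we abbreviate the chain $J_\bullet\cap\E(F)$ to
$J_\bullet\cap F$.

\begin{proposition}[{cf.\ \cite[Prop.~A]{BP20}}]\label{prop:WT}
Maps $\Omega(S)\to W(T)_n$ correspond bijectively to pairs $(\phi,J_\bullet)$,
where $\phi\colon S\to T$ is a map of trees and $J_\bullet$ is an $n$-flag in
$\overline{\phi S}$ with $\phi\E(S)\subseteq J_0$. The map
$\gamma(\phi,J_\bullet)$ corresponding to such a pair sends a subtree
$F\subseteq S$ to $(\overline{\phi F},J_\bullet\cap\overline{\phi F})$. For
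$f\colon T\to T'$ and $g\colon S'\to S$ one has
\begin{equation}\label{eq:natural}
  f_*\circ\gamma(\phi,J_\bullet)=\gamma(f\phi,fJ_\bullet),
  \qquad
  \gamma(\phi,J_\bullet)\circ g
  =\gamma(\phi g,J_\bullet\cap\overline{\phi gS'}).
\end{equation}
\end{proposition}

\begin{proof}
A map $\Omega(S)\to W(T)_n$ consists of a map $\phi\colon S\to T$ and a flag in
each $\overline{\phi S_v}$. By \eqref{eq:edges} for the tall map
$S\to\overline{\phi S}$, giving these flags is the same as giving one flag
$J_\bullet$ in $\overline{\phi S}$ with $\phi\E(S)\subseteq J_0$, which restricts
to each of them. Since composition takes unions, the value on $F$ is as stated.
In particular, the map is determined by its effect on colors and its value
$(\overline{\phi S},J_\bullet)$ on the whole of $S$. Comparing these data on
each side gives \eqref{eq:natural}.
\end{proof}

Call an operation $(F,J_\bullet)$ an \emph{atom} if $F\neq\eta$ and
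$J_0=\partial F$. Since $f(\partial F)=\partial(\overline{fF})$, every map $f_*$
sends atoms to atoms or identities.

\begin{lemma}\label{lem:atoms}
The operad $W(T)_n$ is freely generated by its atoms.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:WT}, the ways of writing $(F,J_\bullet)$ as a composite
of shape $S$ correspond to the tall maps $\phi\colon S\to F$ with
$\phi\E(S)\subseteq J_0$. The factors are the $(F_v,J_\bullet\cap F_v)$, where
$F_v=\overline{\phi S_v}$. By \eqref{eq:edges}, they are all atoms exactly when
no $F_v$ is $\eta$ and $\phi\E(S)=J_0$. This says that $\phi$ is an isomorphism
onto the inner face $J_0$. So each operation is the composite of an atom-labeled
tree, which is unique up to isomorphism.
\end{proof}

We now turn to an arbitrary $X$. In degree $n$, the colimit \eqref{eq:colim} has
colors $X(\eta)$ and comes with maps $x_*\colon W(T)_n\to W_!(X)_n$, one for each
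$x\in X(T)$. These are universal subject to $(f^*x)_*=x_*f_*$.
Theorem~\ref{thm:A} asserts that the map
\[
  \Phi\colon\Free(G_n(X))\to W_!(X)_n,
  \qquad
  (U,J_\bullet,y)\mapsto y_*(U,J_\bullet),
\]
which is the identity on colors, is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We construct the inverse. Let $x\in X(T)$, and let $a=(F,J_\bullet)$ be an atom
or an identity of $W(T)_n$. Write $j$ for the composite $J_n\to F\to T$, and use
Lemma~\ref{lem:EZ} to write
\begin{equation}\label{eq:core}
  j^*x=\sigma^*y,
  \qquad
  \text{$\sigma\colon J_n\to U$ a degeneracy, $y$ non-degenerate.}
\end{equation}
As $\sigma$ is tall and surjective on edges, $\sigma J_0=\partial U$ and
$\sigma J_n=\E(U)$. Index the leaves of $U$ by means of $\sigma$, and set
\[
  \Psi_x(a)=
  \begin{cases}
    \text{the class of the cell $(U,\sigma J_\bullet,y)$} & \text{if $U\neq\eta$,}\\
    \text{the identity of the color $y$} & \text{if $U=\eta$.}
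  \end{cases}
\]
By Lemma~\ref{lem:EZ}, this is independent of the choice of $(\sigma,y)$. It has
the colors that $x$ assigns to the leaves and root of $F$, commutes with
reindexing, and sends identities to identities. By Lemma~\ref{lem:atoms}, it
extends uniquely to a map $\Psi_x\colon W(T)_n\to\Free(G_n(X))$ that acts on
colors by $x$.

We claim that $\Psi_{f^*x}=\Psi_xf_*$ for every $f\colon T'\to T$. This is clear
on colors. Let $a'=(F',J'_\bullet)$ be an atom of $W(T')_n$, with associated map
$j'\colon J'_n\to T'$, and keep the notation above for $a=f_*a'$. Since
$J_\bullet=fJ'_\bullet$, the map $f$ restricts to a degeneracy
$\delta\colon J'_n\to J_n$ with $fj'=j\delta$. Then
$(j')^*f^*x=(\sigma\delta)^*y$ is a decomposition of the form \eqref{eq:core}
for $f^*x$ and $a'$. Since $\sigma\delta J'_\bullet=\sigma J_\bullet$, we get
$\Psi_{f^*x}(a')=\Psi_x(a)$, proving the claim. Hence there is a map
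$\Psi\colon W_!(X)_n\to\Free(G_n(X))$ with $\Psi x_*=\Psi_x$ for all $x$.

Both $\Psi\Phi$ and $\Phi\Psi$ fix the colors. When $x$ and $a$ come from a cell,
we may take $j$ and $\sigma$ to be identities, so $\Psi\Phi=\mathrm{id}$. For any
$x$ and any atom $a$ we have $a=j_*(J_n,J_\bullet)$, and so
\[
  x_*a=(j^*x)_*(J_n,J_\bullet)=(\sigma^*y)_*(J_n,J_\bullet)
  =y_*(U,\sigma J_\bullet)=\Phi\Psi_x(a).
\]
Thus $\Phi\Psi x_*=x_*$ for all $x$, and $\Phi\Psi=\mathrm{id}$.
\end{proof}

\begin{corollary}\label{cor:sub}
If $Y\subseteq\Omega[T]$, then $W_!(Y)_n\to W(T)_n$ is injective. Its image is
the suboperad with colors $Y(\eta)$ generated by the atoms $(F,J_\bullet)$ for
which $J_n\to T$ belongs to $Y$.
\end{corollary}

\begin{proof}
Degeneracies have sections, so a dendrex of $Y$ is non-degenerate in $Y$ exactly
when it is non-degenerate in $\Omega[T]$, that is, injective on edges. Hence
$\Phi$ identifies $G_n(Y)$ with the stated subcollection of the atoms of
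$W(T)_n$. Now apply Theorem~\ref{thm:A} and the fact that $\Free$ preserves
inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The value of a quadruple.}
Let $q=(\nk,\phi,x,J_\bullet)$, and regard $W_!(\Omega[\nk])_n$ as a suboperad of
$W(T)_n$ by Corollary~\ref{cor:sub}. It contains every operation of the form
$(F,J_\bullet\cap F)$ with $\partial F\subseteq J_0$. Indeed, the atoms of such
an operation are obtained by cutting along $J_0\supseteq J$, so their subtrees
belong to $\Omega[\nk]$ by Lemma~\ref{lem:neck}(i). In particular,
$\gamma(\phi,J_\bullet)$ lands in this suboperad, and we can define
\[
  [q]=W_!(x)\circ\gamma(\phi,J_\bullet)\in NW_!(X)_n(S).
\]
If $\varphi\colon q\to q'$ is a map of quadruples, then $W_!(\varphi)$ is the
restriction of $\varphi_*\colon W(T)_n\to W(T')_n$. By \eqref{eq:natural},
\[
  [q]=W_!(x')\circ\varphi_*\circ\gamma(\phi,J_\bullet)
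     =W_!(x')\circ\gamma(\phi',J'_\bullet)=[q'].
\]
This defines the second map in \eqref{eq:strategy}.

\emph{Reduced quadruples are labeled trees.}
Let $q$ be reduced, and let $\psi\colon S\to J$ be the tall map with
$\phi=\nk\psi$. For each $b\in\V(J)$, the triple $(T_b,J_\bullet\cap T_b,x_b)$ is
a cell, with leaves indexed by the inputs of $b$. These cells, with the colors
that $x$ gives the joints, form a $G_n(X)$-labeling $\ell$ of $J$. By
Proposition~\ref{prop:WT} we have
$\gamma(\phi,J_\bullet)=\gamma(\nk,J_\bullet)\psi$, and $\gamma(\nk,J_\bullet)$
sends $b$ to $(T_b,J_\bullet\cap T_b)$. Therefore
\begin{equation}\label{eq:value}
  [q]=\Phi\circ\ell\psi.
\end{equation}

Every pair $(\psi,\ell)$ arises from a reduced quadruple. To see this, choose
cells representing the labels, substitute their trees into $J$ to obtain $T$,
take the union of their flags and $J$, and glue their dendrices by
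Lemma~\ref{lem:neck}(ii). Next, suppose that reduced quadruples $q,q'$ give pairs
related by an isomorphism $\theta\colon J\to J'$. Equality of labels means that
there are isomorphisms $T_b\to T'_{\theta b}$ that agree with $\theta$ on
$\partial T_b$ and preserve flags and dendrices. These glue to an isomorphism
$q\cong q'$. Thus $q\mapsto(\psi,\ell)$ is a bijection on isomorphism classes.

By \eqref{eq:value}, Lemma~\ref{lem:nerve} and Theorem~\ref{thm:A}, the composite
in \eqref{eq:strategy} is bijective. Its first map is surjective by
Lemma~\ref{lem:reduce}, so both of its maps are bijective.

\emph{Structure maps.}
The definition of $[q]$ visibly commutes with reindexing of flags and with maps
$X\to X'$. Given $g\colon S'\to S$, put $T'=\overline{\phi gS'}$. Then
$\partial T'\subseteq\phi\E(S)\subseteq J$, so $\nk'=(J\cap T'\subseteq T')$ is a
necklace, and $\Omega[\nk']\subseteq\Omega[\nk]$ by Lemma~\ref{lem:neck}(i). By
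\eqref{eq:natural}, the restricted quadruple
$(\nk',\phi g,x|_{\Omega[\nk']},J_\bullet\cap T')$ has value $[q]\circ g$.
\end{proof}

\begin{remark}
The isomorphism between two equivalent reduced quadruples need not be unique.
Let $X$ be the terminal dendroidal set, $S$ the corolla with no leaves, and $T$ a
binary corolla with a nullary vertex on each input. Take $n=1$,
$J=J_0=\partial T$ and $J_1=\E(T)$. This quadruple is reduced, and exchanging the
two branches of $T$ is a non-trivial automorphism of it. So the phrase ``up to
isomorphism'' in \cite[Thm.~B]{BP20} cannot in general be strengthened to ``up to
unique isomorphism'', the wording of the last corollary of \cite[\S4]{BP20}. The
stronger statement does hold when $X$ is normal, meaning that each
$\mathrm{Aut}(U)$ acts freely on $X(U)$. In that case an automorphism preserves
the root bead and its dendrex, so is the identity on that bead, and one proceeds
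upwards through the beads.
\end{remark}

We end by recovering the two computations that close \cite{BP20}. They need only
Corollary~\ref{cor:sub}.

\begin{example}
Let $T\neq\eta$ and $E\subseteq\Ei(T)$. Let $Y\subseteq\Omega[T]$ be the union of
all faces of $T$ except the inner faces containing $\E(T)\setminus E$. This is
the boundary $\partial\Omega[T]$ if $E=\emptyset$, and the inner horn
$\Lambda^E[T]$ otherwise. By Corollary~\ref{cor:sub}, the only operations of
$W(T)_n$ missing from $W_!(Y)_n$ are the atoms $(T,J_\bullet)$ with
$J_n\supseteq\E(T)\setminus E$. Hence $W_!(Y)$ differs from $W(T)$ only in the
cube $\Delta[1]^{\Ei(T)}$ belonging to $T$ itself. Of this cube it retains the
facets on which some inner edge has length $1$, and those on which some inner
edge outside $E$ has length $0$.
\end{example}

\end{document}
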